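\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qdp}{\mathrm{Qd}(p)}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\baselineskip13pt

\title[Groups of rank two which involve $\Qdp$]{Groups of rank two which involve $\Qdp$: \\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K{\i}zmaz and Yal\c c{\i}n proved that, for a prime $p>3$, a finite group of $p$-rank two which
involves $\Qdp$ must $p'$-involve it. Their proof goes through the classification of $p$-groups of
rank two. We give a short elementary proof, with no case analysis, by showing that a complement
$SL(2,p)$ can be found as the centralizer of an involution.
\end{abstract}

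\maketitle

\section{Introduction}

All groups in this note are finite, and $p$ is a prime. The \emph{$p$-rank} $\rk_p(G)$ of a group
$G$ is the largest $k$ for which $(\bZ/p)^k$ embeds in $G$. We write
$$\Qdp=\bF_p^{\,2}\rtimes SL(2,p)$$
for the semidirect product of $SL(2,p)$ with its natural module. One says that $G$
\emph{involves} $\Qdp$ when some subgroup of $G$ admits a homomorphism onto $\Qdp$, and that $G$
\emph{$p'$-involves} $\Qdp$ when some subgroup admits such a homomorphism with kernel of order prime
to $p$. Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}[K{\i}zmaz--Yal\c c{\i}n {\cite[Thm 1.1]{KY}}]\label{thm:main}
Suppose that $p>3$ and that $\rk_p(G)=2$. Then the conditions ``$G$ involves $\Qdp$'' and
``$G$ $p'$-involves $\Qdp$'' are equivalent.
\end{theorem}

The proof is given in Section \ref{sect:Proof}. As in \cite{KY}, one reduces to an extension of
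$\Qdp$ by a $p$-group. In such an extension we lift $-I\in SL(2,p)$ to an involution $t$. The main
point is that the fixed points of $t$ on a Sylow $p$-subgroup have strictly smaller rank, so they
form a cyclic group. Conjugating this cyclic group by a lift of $\mathrm{diag}(2,2^{-1})$, and using
$4\not\equiv 1 \pmod p$, we find that the centralizer of $t$ is a copy of $SL(2,p)$. A subgroup
isomorphic to $\Qdp$ is then easy to write down.

Groups which do not involve $\Qdp$ are the subject of Glauberman's ZJ-theorem \cite{Glauberman},
while rank two groups which do not $p'$-involve $\Qdp$ are the subject of Jackson's work
\cite{Jackson} on free actions on homotopy products of two spheres. Theorem \ref{thm:main} is used
in \cite{KY} to pass from the second hypothesis to the first. The proof given there runs through the
three families in Blackburn's classification of $p$-groups of rank two (see \cite[Thm A.1]{DRV}).
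For the last family it also needs a list of the maximal subgroups, the Schur multiplier of $SL(2,p)$,
and Winter's results \cite{Winter} on automorphisms of extraspecial groups. None of these is needed
here, and neither is the Schur--Zassenhaus theorem. Besides Sylow's theorems, the Frattini argument
and the first properties of $p$-groups, we use only two textbook facts:
\begin{enumerate}
\item[(a)] For odd $p$, a $p$-group of rank at most one is cyclic \cite[Thm 5.4.10]{Gorenstein}.
\item[(b)] The conjugates of $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate
$SL(2,p)$. (By row reduction, $u$ and its conjugate
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ suffice.)
\end{enumerate}

The individual devices in the proof are not new. The closest earlier argument is
\cite[Lemma 33]{Jackson}, where a subgroup $\Qdp$ is built from the centralizer of a lift of $-I$.
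There the normal $p$-subgroup is assumed to be homocyclic abelian, and this hypothesis is supplied by
the classification and by \cite{DRV}. What we add is the observation that, in our situation, the
centralizer is a complement for reasons of rank alone, with no prior information on the normal
$p$-subgroup. Lemma \ref{lem:rank} is a special case of a known result on coprime action
\cite[Cor 1.12]{BG}, and the direct proof below adapts the usual proof of Thompson's $P\times Q$
lemma. Comparing the powers by which a diagonal element acts on different sections of a $p$-group
is also a familiar method; see for example \cite[Sec 4]{Kizmaz}.

\section{The proof of Theorem \ref{thm:main}}\label{sect:Proof}

We begin with the drop in rank.

\begin{lemma}\label{lem:rank}
Let $p$ be odd, and let $\tau$ be an automorphism of order $2$ of a $p$-group $P$. Then
$\rk_p(C_P(\tau))<\rk_p(P)$.
\end{lemma}

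\begin{proof}
Since $C=C_P(\tau)$ is a proper subgroup of $P$, there is an element $x\in N_P(C)\setminus C$. Put
$y=x^{-1}\tau(x)\neq 1$. For $c\in C$ the element $xcx^{-1}$ is fixed by $\tau$, so
$\tau(x)c\tau(x)^{-1}=xcx^{-1}$. Thus $y$ centralizes $C$. Moreover $\tau(y)=y^{-1}$ and $y$ has odd
order, so $\langle y\rangle\cap C=1$. Hence $P$ contains $C\times\langle y\rangle$, whose rank is
$\rk_p(C)+1$.
\end{proof}

Next we treat extensions of $\Qdp$ by a $p$-group.

\begin{lemma}\label{lem:main}
Let $p>3$ and $\rk_p(G)\leq 2$. If $G/U\cong\Qdp$ for some normal $p$-subgroup $U$, then $G$ has a
subgroup isomorphic to $\Qdp$.
\end{lemma}

\begin{proof}
Let $\pi$ be the composition $G\to\Qdp\to SL(2,p)$. Its kernel $A$ is a $p$-group, and $A/U$ is the
natural module. The normal subgroup $\pi^{-1}(\{\pm I\})$ has order $2|A|$, so it has a Sylow
$2$-subgroup $\langle t\rangle$ of order $2$, with $\pi(t)=-I$. Put $L=C_G(t)$. The Frattini
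argument gives $G=AL$. Thus $\pi$ maps $L$ onto $SL(2,p)$, with kernel $D=C_A(t)$.

The involution $t$ normalizes the $p$-group $P=\pi^{-1}(\langle u\rangle)$, and acts nontrivially
on it because it inverts $A/U$. By Lemma \ref{lem:rank} and (a), the group $C=P\cap L$ is cyclic.
We have $D\leq C$ and $\pi(C)=\langle u\rangle$, so by (b) the $L$-conjugates of $C$ generate $L$.
Each of these conjugates is abelian and contains $D$. Therefore $D\leq Z(L)$.

Choose $h\in L$ with $\pi(h)=\mathrm{diag}(2,2^{-1})$. Then $\pi(h)u\pi(h)^{-1}=u^4$, so $h$
normalizes the cyclic group $C$ and acts on it by $c\mapsto c^k$ for an integer $k\equiv 4\pmod p$.
As $h$ centralizes $D$, every $d\in D$ satisfies $d^{k-1}=1$. But $D$ is a $p$-group and
$k-1\equiv 3\not\equiv 0\pmod p$. Hence $D=1$, and $\pi$ identifies $L$ with $SL(2,p)$.

It remains to find a natural module for $L$ inside $A$. Since $C_A(t)=1$, the map
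$a\mapsto a^{-1}tat$ from $A$ to itself is injective, hence surjective. Its values are inverted by
$t$, so $t$ inverts $A$, and $A$ is abelian. Write $A$ additively. The rank hypothesis gives
$|A/pA|\leq p^2$, and so $U=pA$. Let $V=p^nA$ be the last nonzero term of the sequence
$A,pA,p^2A,\dots$. Multiplication by $p^n$ induces a surjection of $L$-modules $A/U\to V$, which is
an isomorphism because $A/U$ is irreducible. Since $V\cap L\leq D=1$, we obtain $VL\cong\Qdp$.
\end{proof}

The theorem now follows by a shortened form of the reduction in \cite{KY}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second condition implies the first by definition. For the converse, choose $K\lhd H\leq G$ with
$H/K\cong\Qdp$ and $|H|$ as small as possible. If $Q$ is a Sylow subgroup of $K$, for any prime,
then $H=KN_H(Q)$ by the Frattini argument. So $N_H(Q)$ maps onto $\Qdp$, and the choice of $H$
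forces $Q\lhd H$. Consequently the Sylow subgroups of $K$ for the primes other than $p$ generate a
normal $p'$-subgroup $R$ of $H$, and $K/R$ is a $p$-group. As $\rk_p(H/R)=\rk_p(H)\leq 2$, Lemma
\ref{lem:main} applies to $H/R$ and gives a subgroup $X/R\cong\Qdp$. Thus $G$ $p'$-involves $\Qdp$.
\end{proof}

We close with two remarks, neither of which is needed for the theorem.

\begin{remark}
In the situation of Lemma \ref{lem:main}, it is shown in \cite[Lemma 2.1]{KY} that in fact $U=1$.
This too can be read off from the proof above. Regard $u$ as an element of $L$, and let $\nu$ be the
endomorphism $u-1$ of $A$. Since $A/pA$ is the natural module, $\nu^2A\subseteq pA$, and hence
$\nu^pA\subseteq\nu^4A\subseteq p^2A$. The identity
$$0=(1+\nu)^p-1=p\nu+\sum_{i=2}^{p-1}\binom{p}{i}\nu^i+\nu^p$$
now gives $\nu(pA)\subseteq p^2A$. So $u$ acts trivially on $pA/p^2A$, and by (b) so does all of
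$L$. But $t\in L$ inverts this group of odd order. Therefore $pA=p^2A$, and $U=pA$ is trivial.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} fails for $p=3$ and for $p=2$ by \cite[Examples 2.2 and 2.3]{KY}. Our proof
of it is valid for every odd prime except at the single step $4\not\equiv 1\pmod p$, and the
example for $p=3$ breaks exactly that step. In that example $L\cong Q_8\rtimes\bZ/9$, the group $C$
is cyclic of order $9$, and $D$ is a central subgroup of order $3$.
\end{remark}

\end{document}
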